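\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{{\bf 1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\begin{document}

\title{From disordered multilane exclusion processes to convection--diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive a macroscopic model for an asymmetric exclusion process in a random environment on $\Z^d$, $d\ge2$. Particles jump along parallel lanes with stationary ergodic rates and change lane symmetrically at a constant rate. We rescale lengths by $N$ along the lanes and by $\sqrt N$ across them. For almost every environment, and for arbitrary initial configurations having a density profile, the density converges to the entropy solution of a degenerate convection--diffusion equation. We deduce the Euler hydrodynamic limit for product initial measures. We also show that the effective flux is positive when the lanes are totally asymmetric with rates bounded below.
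\end{abstract}

\section{Introduction}

Cars on a road and molecular motors on a bundle of filaments are slowed down by defects which are frozen in the medium. On a single lane the effect is drastic: the slowest stretches fix the maximal current, and the relation between current and density acquires a flat part \cite{TB,Sly}. When there are many lanes, a particle can go around a defect (see \cite{SU} for a physical discussion). One would like to know whether such a flow still obeys a closed macroscopic law.

The standard microscopic description is the asymmetric exclusion process with random jump rates. In general, disorder destroys the invariance of the Bernoulli measures, and no formula is known for the equilibria. At the macroscopic level, one expects a conservation law of Lighthill--Whitham--Richards (LWR) type along the lanes, together with a diffusion across them. Equations of this kind were studied by Escobedo, V\'azquez and Zuazua \cite{EVZ}.

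The passage from one level to the other is understood in several cases. Rezakhanlou \cite{Rez} proved the Euler hydrodynamic limit in every dimension for homogeneous attractive systems with product invariant measures. Benjamini, Ferrari and Landim \cite{BFL} treated the disordered zero-range process, whose invariant measures are again products. Without explicit equilibria, Sepp\"al\"ainen \cite{Sep} and then, in great generality, Bahadoran, Guiol, Ravishankar and Saada \cite{BGRS1,BGRS2} obtained the limit in dimension one, by methods which use the order of the line. Finitely many homogeneous lanes are considered in \cite{ABBS}, and symmetric random rates in \cite{Fag}. We know of no earlier result for the disordered asymmetric exclusion process in dimension $d\ge2$. We settle here the case in which the drive and the disorder act along the lanes. Random lane-changing rates are not covered.

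There are two main difficulties. First, the initial state is unrelated to the equilibria, so oscillations of the density could survive in the limit, and no nonlinearity of the flux is known which would remove them. We control them by an interaction functional. Second, the coupling of two processes only gives entropy inequalities with constant states, whereas the uniqueness theorems of \cite{EVZ,CP} require more. We show that these inequalities are enough.

\subsection{The model and the assumptions}

Let $d\ge2$. A site is written $x=(z,y)\in\Z\times\Z^{d-1}$, and $e=(1,0)$. The sites with a given $y$ form a \emph{lane} and those with a given $z$ form a \emph{column}. We fix a range $n_0\ge1$ and a rate $\gamma>0$. An environment is a family $\omega(x,n)\in[0,1]$, with $x\in\Z^d$ and $0<|n|\le n_0$. The environments form a compact space $\Omega$, on which the shifts $\tau_x$ act. We set
$$c(x,x+ne)=\omega(x,n),\qquad c((z,y),(z,y'))=\gamma\ \text{ if }|y-y'|=1,$$
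and $c(x,x')=0$ otherwise. The process $\eta_t\in\{0,1\}^{\Z^d}$ has generator
$$Lg(\eta)=\sum_{x,x'}c(x,x')\,\eta(x)(1-\eta(x'))\,\big[g(\eta^{x,x'})-g(\eta)\big],$$
where $\eta^{x,x'}$ is obtained by exchanging the values at $x$ and $x'$. The law $\mathbf P$ of the environment satisfies:
\begin{itemize}
\item[$(H_1)$] $\mathbf P$ is invariant and ergodic under $(\tau_x)_{x\in\Z^d}$;
\item[$(H_2)$] $\mathbf P$-a.s., every column contains a site $x$ with $\omega(x,1)>0$.
\end{itemize}
We need neither mixing nor a lower bound on the rates. For i.i.d.\ rates, $(H_2)$ just says that $\mathbf P(\omega(0,1)>0)>0$, so every lane may be blocked at infinitely many places.

\subsection{Main results}

Given a sequence of processes $\eta^N$, we consider the empirical measures
$$\pi^N_t=N^{-\frac{d+1}2}\sum_{(z,y)\in\Z^d}\eta^N_{Nt}(z,y)\,\delta_{(z/N,\;y/\sqrt N)}.$$
The macroscopic space variable is $X=(r,w)\in\R\times\R^{d-1}$.

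\begin{Theorem}[Convergence]\label{th:main}
Assume $(H_1)$--$(H_2)$. There is a deterministic Lipschitz function $f:[0,1]\to\R$, with $f(0)=f(1)=0$, such that the following holds for $\mathbf P$-a.e.\ $\omega$. Let $u_0:\R^d\to[0,1]$ be measurable, and suppose that $\pi^N_0\to u_0\,dX$ vaguely, in probability. Then $\pi^N_t\to u(t,\cdot)\,dX$ vaguely, locally uniformly in $t\geq0$, in probability, where $u$ is the unique entropy solution (Definition \ref{def:ent}) of
\begin{equation}\label{eq:macro}
\partial_tu+\partial_rf(u)=\gamma\Delta_wu\quad\text{in }(0,\infty)\times\R^d,\qquad u(0,\cdot)=u_0.
\end{equation}
Moreover, $f(\rho)$ is the limit of the time average of the annealed mean current along a lane, for the process started from the Bernoulli measure of density $\rho$.
\end{Theorem}

The initial configurations may be deterministic and may depend on $\omega$. Since $f$ is not explicit, one could fear that the disorder makes it vanish. The next result excludes this for totally asymmetric lanes.

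\begin{Theorem}[Positivity of the flux]\label{th:pos}
Assume $(H_1)$, $n_0=1$, and that a.s.\ $\omega(x,-1)=0$ and $\omega(x,1)\ge c_0>0$ for all $x$. Then $f>0$ on $(0,1)$.
\end{Theorem}

The proof of Theorem \ref{th:main} allows the environment to depend on $N$. Section \ref{sec:flux} provides a shift-invariant set $\Omega_0$ of full measure and a countable family $\mathcal F$ of bounded measurable functions on $\Omega$. Let $B_{N,M}$ be the set of sites with $|z|\le MN$ and $|y|_\infty\le M\sqrt N$. We call a sequence $(\omega_N)$ in $\Omega_0$ \emph{typical} if
\begin{equation}\label{eq:typ}
\frac1{|B_{N,M}|}\sum_{x\in B_{N,M}}g(\tau_x\omega_N)\longrightarrow\int g\,d\mathbf P\qquad\forall g\in\mathcal F,\ \forall M\in\mathbb N^*.
\end{equation}
We prove the convergence along every typical sequence. By the multiparameter ergodic theorem, a.e.\ constant sequence is typical.

\subsection{Link with the Euler scaling}

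The usual hyperbolic scaling leads to the LWR equation with flux $f$.

\begin{Corollary}\label{cor:euler}
Assume $(H_1)$--$(H_2)$. The following holds for $\mathbf P$-a.e.\ $\omega$. Let the variables $\eta^N_0(x)$ be independent with means $\rho^N(x)$, and suppose that $\rho^N(\lfloor N\cdot\rfloor)\to\rho_0$ in $L^1_{loc}(\R^d)$. Then, for every $t\ge0$,
$$N^{-d}\sum_x\eta^N_{Nt}(x)\,\delta_{x/N}\longrightarrow\rho(t,\cdot)\,dX$$
vaguely in probability, where $\rho$ is the Kru\v zkov solution \cite{Kru} of $\partial_t\rho+\partial_rf(\rho)=0$ with datum $\rho_0$.
\end{Corollary}

\begin{proof}
For $v\in\R^{d-1}$, we look at the process from the site $(0,\lfloor Nv\rfloor)$, so that $\omega_N=\tau_{(0,\lfloor Nv\rfloor)}\omega$. Up to $o(1)$, the left-hand side of \eqref{eq:typ} is an average of averages of $g$ over cubes of a fixed radius $\ell$. Applying the ergodic theorem on cubes of size $O(N)$ to the deviation of these small averages, and letting $\ell\to\infty$, we see that \eqref{eq:typ} holds in $L^1_{loc}(dv)$ for a.e.\ $\omega$. By continuity of translations, we also have
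$$\rho^N\big(\lfloor Nr\rfloor,\lfloor Nv\rfloor+\lfloor\sqrt Nw\rfloor\big)\to\rho_0(r,v)\quad\text{in }L^1_{loc}(dr\,dw\,dv).$$
So every subsequence has a further one along which, for a.e.\ $v$, the environments are typical and the initial profile is $(r,w)\mapsto\rho_0(r,v)$. The corresponding entropy solution of \eqref{eq:macro} is the one-dimensional Kru\v zkov solution $\rho(t,r,v)$. It remains to apply Theorem \ref{th:main} with the test function $\psi(r,v)\chi(w)$, where $\int\chi=1$, and to integrate in $v$.
\end{proof}

\section{Preliminaries on the microscopic and macroscopic models}

\subsection{The microscopic model}

We attach to each pair $(x,x')$ a Poisson clock of rate $c(x,x')$. When it rings, a particle at $x$ jumps to $x'$ if $x'$ is empty. Several copies of the process are always driven by the same clocks, and $L$ also denotes their joint generator. The current along the lane between $x$ and $x+e$ is
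$$j_x(\eta)=\sum_{a,b}\big[c(a,b)\eta(a)(1-\eta(b))-c(b,a)\eta(b)(1-\eta(a))\big],$$
where $a\in\{x,x-e,\dots\}$ and $b\in\{x+e,x+2e,\dots\}$. We write $\Delta_y$ for the discrete Laplacian in $y$, and $[g]_\ell(x)$ for the average of a field $g$ over the cube of radius $\ell$ centred at $x$.

We say that $x,x'$ carry \emph{opposite discrepancies} for $(\eta,\xi)$ if $(\eta-\xi)(x)\,(\eta-\xi)(x')=-1$. In that case a ring of $(x,x')$ removes from $\eta\vee\xi$ the particle at $x$. In all other cases it acts on $\eta\vee\xi$ as on a single configuration. Hence
\begin{equation}\label{eq:join}
L(\eta\vee\xi)(x)=\gamma\Delta_y(\eta\vee\xi)(x)+j_{x-e}(\eta\vee\xi)-j_x(\eta\vee\xi)-\mathfrak m_x,
\end{equation}
where $\mathfrak m_x\ge0$ is the sum of $c(x,x')$ over the $x'$ such that $x,x'$ carry opposite discrepancies.

Let $\cI_n$ be the set of laws of $(\omega,\eta^1,\dots,\eta^n)$ which are invariant under the shifts and under the dynamics, and whose first marginal is $\mathbf P$. Under such a law the density $\rho(\eta)=\lim_\ell[\eta]_\ell(0)$ exists a.s. The next lemma adapts the coupling argument of Liggett \cite{Lig}.

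\begin{Lemma}\label{lem:order}
Under any law in $\cI_2$, a.s.\ $\rho(\eta)\le\rho(\xi)$ implies $\eta\le\xi$.
\end{Lemma}

\begin{proof}
Taking expectations in \eqref{eq:join} gives $\mathfrak m\equiv0$ a.s. Suppose that two sites carry opposite discrepancies. By $(H_2)$ there is a self-avoiding path $x_0,\dots,x_n$, with $c(x_i,x_{i+1})>0$, which has opposite discrepancies at its ends and no discrepancy inside. If $n\ge2$, finitely many rings along the path shorten it. Indeed, if $x_1$ is empty, we ring $(x_0,x_1)$. Otherwise we bring the last interior particle to $x_{n-1}$ and ring $(x_{n-1},x_n)$. Thus $\mathfrak m\not\equiv0$ at time $1$ with positive probability.

By invariance, $\eta$ and $\xi$ are therefore a.s.\ ordered. Finally, by the ergodic theorem, $(\eta-\xi)(0)$ has integral zero on the shift-invariant event $\{\eta\ge\xi,\ \rho(\eta)\le\rho(\xi)\}$. So $\eta=\xi$ on this event.
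\end{proof}

\subsection{The macroscopic model}

In this subsection $f$ is any Lipschitz function, and $\cH=\partial_t-\gamma\Delta_w$.

\begin{Definition}[Entropy solutions of \eqref{eq:macro}]\label{def:ent}
An entropy solution is a distributional solution of \eqref{eq:macro}, with values in $[0,1]$ and weakly continuous in $t\ge0$, such that, in the sense of distributions for $t>0$,
\begin{equation}\label{eq:ent}
-m^k:=\cH(u\vee k)+\partial_rf(u\vee k)\le0\qquad\forall k\in[0,1].
\end{equation}
\end{Definition}

\begin{Proposition}[Uniqueness for \eqref{eq:macro}]\label{pro:uniq}
There is at most one entropy solution with a given initial datum.
\end{Proposition}

In \cite{EVZ} the constant $k$ is allowed to depend on $w$, and in \cite{CP} the measures $m^k$ must dominate a parabolic dissipation. These solutions satisfy \eqref{eq:ent}, so they coincide with ours.

We start with a compactness lemma. It belongs to the circle of ideas of compensated compactness and velocity averaging \cite{Tar,LPT,Pan}. We prove it with an interaction functional (compare \cite{GP}), because this proof will carry over to the particle system. Let $S$ be the set of $k\in[0,1]$ which lie in no open subinterval of $(0,1)$ where $f$ is affine. It is closed and contains $0$ and $1$.

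\begin{Lemma}\label{lem:comp}
Let $T$ be an open interval and let $K_n:T\times\R^d\to[0,1]$ generate a Young measure $\nu_{t,X}(d\lambda)$. Suppose that, for each rational $k\in[0,1]$, there are smooth, uniformly bounded functions $U^k_n,J^k_n$ such that
\begin{gather}
\cH U^k_n+\partial_rJ^k_n=-m^k_n\le0,\label{eq:app1}\\
U^k_n-K_n\vee k\to0,\qquad J^k_n-f(K_n\vee k)\to0\qquad\text{in }L^1_{loc}.\label{eq:app2}
\end{gather}
Then $u=\langle\nu,\lambda\rangle$ satisfies \eqref{eq:ent}, and
\begin{equation}\label{eq:close}
\langle\nu,\lambda\vee k\rangle=u\vee k,\qquad\langle\nu,f(\lambda\vee k)\rangle=f(u\vee k)\qquad\forall k\in S.
\end{equation}
\end{Lemma}

\begin{proof}
\emph{Step 1: the interaction inequality.} We omit the index $n$. Fix rational intervals $I=[k,k']$ and $I'=[l,l']$ with $k<k'\le l<l'$, on which the chords of $f$ have different slopes $s$ and $s'$. Set
$$\alpha_I(\lambda)=\frac{\lambda\vee k'-\lambda\vee k}{k'-k},\qquad a=\frac{U^{k'}-U^k}{k'-k},\qquad \mathfrak e=\frac{J^{k'}-J^k}{k'-k}-sa,$$
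and define $\alpha_{I'},a',\mathfrak e'$ likewise. Up to errors which vanish in $L^2_{loc}$, we have $a=\alpha_I(K)$ and $|\mathfrak e|\le2\,{\rm Lip}(f)\1_I(K)$.

Fix $0\le\varphi\in C_c^\infty(\R^d)$ and let $A=\varphi a$, $B=\varphi(1-a')$ and $m=m^k+m^{k'}+m^l+m^{l'}$. By \eqref{eq:app1},
\begin{equation}\label{eq:A}
\cH A+s\,\partial_rA=-\partial_r(\varphi\mathfrak e)+{\rm div}_wR_1+R_2,\qquad|R_1|\le C,\quad|R_2|\le C(1+\varphi m),
\end{equation}
where $R_1,R_2$ vanish outside the support of $\varphi$. The function $B$ satisfies an equation of the same form, with $s'$ and $-\mathfrak e'$.

Let $\cG=2\gamma\Delta_w+(s-s')\partial_r$ and $\Gamma_\sigma=\int_0^\sigma e^{v\cG}dv$. If $-\Lambda$ is the symbol of $\cG$, the symbol of $\Gamma_\sigma$ is $(1-e^{-\sigma\Lambda})/\Lambda$, whose modulus is at most $\min(\sigma,2/|\Lambda|)$. Since $e^{v\cG}$ is also a Markov semigroup,
\begin{equation}\label{eq:Gamma}
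\|\partial_r\Gamma_\sigma\|_{2\to2}\le\frac2{|s-s'|},\qquad\|\nabla_w\Gamma_\sigma\|_{2\to2}\le C\sqrt\sigma,\qquad\|\Gamma_\sigma\|_{\infty\to\infty}\le\sigma.
\end{equation}
Let $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\R^d)$, and let $\tau\le1$. We differentiate $t'\mapsto(A(t'),\Gamma_{t+\tau-t'}B(t'))$, which vanishes at $t'=t+\tau$. The left-hand sides of the equations for $A$ and $B$, together with the derivative of $\Gamma$, contribute $(A,(\cG\Gamma_\sigma-e^{\sigma\cG})B)=-(A,B)$. We bound the other terms by \eqref{eq:Gamma} and get
\begin{multline}\label{eq:inter}
\frac1\tau(A(t),\Gamma_\tau B(t))\le\frac1\tau\int_t^{t+\tau}\Big[(A,B)+\frac2{|s-s'|}\big(\|\varphi\mathfrak e\|\,\|B\|+\|\varphi\mathfrak e'\|\,\|A\|\big)\Big]\\+C\sqrt\tau+C\int_t^{t+\tau}\!\!\int\varphi m .
\end{multline}

\emph{Step 2: $f$ is affine on the convex hull of the support of $\nu_{t,X}$, for a.e.\ $(t,X)$.} For a test function $\psi\ge0$, the map $t\mapsto\int\psi U^k_n(t)-C_\psi t$ is nonincreasing. Hence, for $t$ in a set $T_0$ of full measure, $U^k_n(t)\rightharpoonup\langle\nu_t,\lambda\vee k\rangle$ for all rational $k$.

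Let $t,t+\tau\in T_0$ and let $n\to\infty$ in \eqref{eq:inter}. The left-hand side converges, because $A,B$ have a fixed compact support and the symbol of $\Gamma_\tau$ vanishes at infinity. The term $(A,B)$ disappears, because $\alpha_I(1-\alpha_{I'})\equiv0$. With $\Psi^k(t)=\int\varphi\langle\nu_t,\lambda\vee k\rangle$, we have
$$\limsup_n\int_t^{t+\tau}\!\!\int\varphi m^k_n\le\Psi^k(t)-\Psi^k(t+\tau)+C\tau.$$
This tends to $0$ with $\tau$ for a.e.\ $t$, since $\Psi^k(t)-Ct$ is monotone on $T_0$. Also $\Gamma_\tau/\tau$ tends strongly to the identity. Let $\varpi_t=\int\varphi^2\nu_{t,X}\,dX$. Letting $\tau\to0$, we obtain for a.e.\ $t$
\begin{equation}\label{eq:prod}
\int\varphi^2\langle\nu_t,\alpha_I\rangle\langle\nu_t,1-\alpha_{I'}\rangle\,dX\le\frac{C_\varphi}{|s-s'|}\,\varpi_t(I\cup I')^{1/2},
\end{equation}
where $C_\varphi$ does not depend on $I,I'$.

Now let $\kappa<\kappa'$ be points of differentiability of $f$ in $(0,1)$, with $f'(\kappa)\ne f'(\kappa')$, which are not atoms of $\varpi_t$. Shrinking $I$ to $\kappa$ and $I'$ to $\kappa'$ gives
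$$\int\varphi^2\,\nu_{t,X}([0,\kappa))\,\nu_{t,X}((\kappa',1])\,dX=0.$$
By Fubini's theorem, for a.e.\ $(t,X)$, $f'$ is a.e.\ constant between the minimum and the maximum of the support of $\nu_{t,X}$.

\emph{Step 3: conclusion.} If $k\in S$, Step 2 shows that the support of $\nu_{t,X}$ lies on one side of $k$, and \eqref{eq:close} follows. The limit of \eqref{eq:app1} extends to all $k$ by continuity, so \eqref{eq:ent} holds for $k\in S$.

Let now $k$ belong to a component $(k_1,k_2)$ of $[0,1]\setminus S$, where $f$ has slope $s$. Set $\theta=u\vee k_2-u\vee k_1$, so that $(\cH+s\partial_r)\theta=m^{k_1}-m^{k_2}$. Let a subscript $\delta$ denote mollification. If $\beta$ is smooth and concave with $0\le\beta'\le1$, then
\begin{multline*}
\cH\big[(u\vee k_2)_\delta-\beta(\theta_\delta)\big]+\partial_r\big[f(u\vee k_2)_\delta-s\beta(\theta_\delta)\big]\\=-(1-\beta')m^{k_2}_\delta-\beta'm^{k_1}_\delta+\gamma\beta''|\nabla_w\theta_\delta|^2\le0.
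\end{multline*}
As $\delta\to0$ and $\beta\to\min(\cdot,k_2-k)$, the two brackets tend to $u\vee k$ and $f(u\vee k)$.
\end{proof}

\begin{Lemma}\label{lem:flat}
Let $u_n:T\times\R^d\to[0,1]$ solve the equation in \eqref{eq:macro} and satisfy \eqref{eq:ent}, with measures $m^k_n$. Suppose that $u_n\rightharpoonup u$. Then $f(u_n)\rightharpoonup f(u)$, and $u$ satisfies the equation and \eqref{eq:ent}. If moreover $\int_0^1m^k_n\,dk\to0$ vaguely in an open set $O$, then $\nabla_wu=0$ in $O$.
\end{Lemma}

\begin{proof}
The first part is Lemma \ref{lem:comp}, applied along subsequences to $K_n=u_n$ and to fine enough mollifications of $u_n\vee k$ and $f(u_n\vee k)$.

For the second part, note that $k\mapsto m^k_n(\psi)$ is nonnegative and Lipschitz, uniformly in $n$, for each test function $\psi\ge0$. So $m^k_n\to0$ in $O$ for every $k$. Let $\cP=\cH+s\partial_r$. If $|v|\le1$ and if $\cP v$ and $\cP(v^2)$ are measures, then
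\begin{equation}\label{eq:energy}
2\gamma\int\psi|\nabla_wv|^2\le2\int\psi\,|\cP v|+\int\psi\,|\cP(v^2)|.
\end{equation}
This follows from the identity $\cP(v_\delta^2)=2v_\delta\cP v_\delta-2\gamma|\nabla_wv_\delta|^2$.

Let $(k_1,k_2)$ be a component of $[0,1]\setminus S$, with slope $s$, and let $\theta_n=u_n\vee k_2-u_n\vee k_1$. Since $\theta_n^2=2\int_{k_1}^{k_2}(u_n\vee k-u_n\vee k_1)\,dk$, both $\cP\theta_n$ and $\cP(\theta_n^2)$ tend to $0$ in $O$, locally in total variation. By \eqref{eq:energy} and \eqref{eq:close}, the function $u\vee k_2-u\vee k_1=\int_{k_1}^{k_2}\1_{u<k}\,dk$ has zero gradient in $w$ in $O$.

For $k\in S$, \eqref{eq:ent} is an equality for $u$ in $O$. Differentiating it in $k$ along $S$, we find $(\cH+f'(k)\partial_r)\1_{u<k}=0$ in $O$ for a.e.\ $k\in S$. An indicator is its own square, so $\nabla_w\1_{u<k}=0$ by \eqref{eq:energy}. We conclude by writing $u=1-\int_0^1\1_{u<k}\,dk$.
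\end{proof}

To prove uniqueness we pass from entropy inequalities to a Hamilton--Jacobi equation, a strategy used for the Burgers equation in \cite{DOW}. We need the following classical fact (see \cite{KR}). If $h(t,r)$ is Lipschitz, $\partial_th+f(\partial_rh)=0$ a.e., and $\partial_rh$ is a Kru\v zkov solution, then $h$ is a viscosity solution. In particular, if $h$ lies below an affine solution at some time, it does so at later times.

\begin{proof}[Proof of Proposition \ref{pro:uniq}]
Let $u$ be an entropy solution. Set $h_0(r,w)=\int_0^ru_0(r',w)\,dr'$ and
$$h(t)=e^{\gamma t\Delta_w}h_0-\int_0^te^{\gamma(t-t')\Delta_w}f(u(t'))\,dt'.$$
By uniqueness for the heat equation, $\partial_rh=u$. So $h$ has a version which is $1$-Lipschitz in $r$ and satisfies $|\cH h(\cdot,r,\cdot)|\le\|f\|_\infty$ for every $r$. In particular it is continuous for $t>0$.

We shall prove that $h$ is a viscosity solution of $\cH h+f(\partial_rh)=0$ for $t>0$. This is enough. Indeed, if $h,h'$ come from two solutions with the same datum, then $|h-h'|\le2t\|f\|_\infty$. By the usual doubling of variables \cite[Theorem 8.3]{CIL}, $h-h'$ is a viscosity subsolution of $\cH v\le{\rm Lip}(f)|\partial_rv|$. The maximum principle for bounded subsolutions gives $h\le h'$, and by symmetry $h=h'$.

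We only treat the subsolution property; the other one follows by considering $1-u$ and the flux $-f(1-\cdot)$. Suppose that $\phi$ is smooth, that $v=h-\phi$ has a strict local maximum at $(t_0,r_0,w_0)$, and that $\cH\phi+f(\partial_r\phi)\ge\vartheta>0$ near this point. For a small $\delta$ and for $(t,w)$ near $(t_0,w_0)$, set
$$M(t,w)=\max_{|r-r_0|\le\delta}v(t,r,w).$$
The maximizers are interior. Let $r^*(t,w)$ be the largest one, and let $\Sigma$ be the graph of the Borel function $r^*$. As $M$ is a continuous supremum of subsolutions of $\cH\le C$, the distribution $\cH M$ is a measure bounded above by $C\,dt\,dw$. We claim that its density is a.e.\ at most $-\vartheta$. Then $\cH M\le-\vartheta$. This is absurd, because mollifications of $M$ have a local maximum near $(t_0,w_0)$.

\emph{Step 1: choice of a point.} Let $m=\int_0^1m^kdk$, restricted to a compact neighbourhood of $\Sigma$, and let $\bar m$ be its projection on the variables $(t,w)$. Let $Q_\ep(t,w)$ be the cylinder $\{|t'-t|<\ep^2,\ |w'-w|<\ep\}$, whose volume is of order $\ep^{d+1}$. Let $\hat Q_\ep(t,w)$ be its product with $\{|r-r^*(t,w)|<\ep^2\}$. For a.e.\ $(t,w)$, if $q$ and $\bar q$ denote the densities of $\cH M$ and $\bar m$ at that point, then
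\begin{equation}\label{eq:dens}
|\cH M-q|(Q_\ep)+|\bar m-\bar q|(Q_\ep)+m(\hat Q_\ep\setminus\Sigma)=o(\ep^{d+1}).
\end{equation}
For the first two terms this is the differentiation theorem for measures. For the third one, let $E_c$ be the set where its ratio to $\ep^{d+1}$ has upper limit larger than $c>0$, and let $O\supset\Sigma$ be open. Cover $E_c$ by cylinders $Q_\ep$ with $\hat Q_\ep\subset O$ and $m(\hat Q_\ep\setminus\Sigma)>c\ep^{d+1}$. Disjoint cylinders $Q_\ep$ give disjoint sets $\hat Q_\ep$, so Vitali's lemma yields $|E_c|\le Cc^{-1}m(O\setminus\Sigma)$. This is arbitrarily small.

We fix a point where \eqref{eq:dens} holds and move $(t,r^*(t,w),w)$ to the origin. Let $k=\partial_r\phi(0)\in[0,1]$ and $b=\cH\phi(0)$. It suffices to show that $q\le-b-f(k)$.

\emph{Step 2: blow-up.} Let $u_\ep(t,r,w)=u(\ep^2t,\ep^2r,\ep w)$ and
\begin{align*}
F_\ep(t,r,w)&=\ep^{-2}\big[v(\ep^2t,\ep^2r,\ep w)-v(\ep^2t,0,\ep w)\big],\\
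P_\ep(t,w)&=\ep^{-2}\big[M(\ep^2t,\ep w)-v(\ep^2t,0,\ep w)\big].
\end{align*}
Then $P_\ep\ge0$ and $P_\ep(0,0)=0$. Also $F_\ep\le P_\ep$, with equality on the rescaled graph $\Sigma_\ep$. Along a subsequence, $u_\ep\rightharpoonup\bar u$, and the bounded functions $(\cH v)(\ep^2t,0,\ep w)$ converge weakly to some $g(t,w)$. Moreover $F_\ep(t,0,w)=0$, while $\partial_rF_\ep$ and $\cH F_\ep$ are bounded. By interior estimates for $\cH$, we may assume that $F_\ep\to F$ locally uniformly, with $F$ and $\nabla_wF$ continuous. By Lemma \ref{lem:flat},
\begin{equation}\label{eq:F}
\partial_rF=\bar u-k,\qquad\cH F=-f(\bar u)-b-g.
\end{equation}

By \eqref{eq:dens}, $|\cH P_\ep|(Q_R(0,0))\le CR^{d+1}$ for all $R\le1/(C\ep)$. Let $p_s$ be the heat kernel of $\gamma\Delta_w$, and let $p^R_s$ be the Dirichlet heat kernel of $\{|w|<R\}$ issued from $0$. Summing over dyadic cylinders, we see that the integral of $p^R_{-t}(w)$ against $|\cH P_\ep|$ over $\{-s\le t<0\}$ is at most $Cs$, for $\ep$ small. Since $P_\ep\ge0$ and $P_\ep(0,0)=0$, Green's formula gives $\int p^R_sP_\ep(-s,\cdot)\le Cs$.

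Thus, in $\{t<0\}$, $P_\ep$ is bounded in $L^1_{loc}$ and $\cH P_\ep$ is locally bounded as a measure. We may therefore assume that $P_\ep\to P$ in $L^1_{loc}(\{t<0\})$. The limit satisfies
\begin{equation}\label{eq:P}
P\ge\max(F,0),\qquad\cH P=q-g,\qquad\int p_sP(-s,\cdot)\le Cs\quad\forall s>0.
\end{equation}
In particular $P$ and $\nabla_wP$ are continuous.

\emph{Step 3: $F$ does not depend on $w$ for $t<0$.} Let $m_\ep$ be the measure $\int_0^1m^kdk$ associated with $u_\ep$. It is the rescaled image of $m$, multiplied by $\ep^{-d-1}$. Let $E$ be a compact subset of the open set $O=\{t<0,\ F<P\}$. The third term in \eqref{eq:dens} gives $m_\ep(E\setminus\Sigma_\ep)\to0$. On $E\cap\Sigma_\ep$ we have $P_\ep=F_\ep\le P-c$ for some $c>0$ and all small $\ep$. So the projection of this set has vanishing Lebesgue measure, and the second term in \eqref{eq:dens} gives $m_\ep(E\cap\Sigma_\ep)\to0$. By Lemma \ref{lem:flat}, $\partial_r\nabla_wF=\nabla_w\bar u=0$ in $O$.

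Fix $t<0$ and $w$. The continuous function $r\mapsto\nabla_wF(t,r,w)$ is locally constant where $F<P$. Where $F=P$ it equals $\nabla_wP(t,w)$, because $P-F$ has a minimum there. Hence it is constant. As it vanishes at $r=0$, we get $\nabla_wF=0$.

\emph{Step 4: conclusion.} By Step 3 and \eqref{eq:F}, $\bar u$ and $g$ do not depend on $w$ for $t<0$. So $\bar u$ is a one-dimensional Kru\v zkov solution. The Lipschitz function $\bar h=F+kr+\int_0^t(b+g)$ satisfies $\partial_r\bar h=\bar u$, $\partial_t\bar h=-f(\bar u)$ and $\bar h(0,0)=0$.

By \eqref{eq:P}, $\tilde P=P+\int_0^t(g-q)$ solves the heat equation and is bounded below on bounded time intervals. So $\inf_w\tilde P(t,w)$ is nondecreasing in $t$. It is at most $C|t|$ by \eqref{eq:P}, hence nonpositive. The inequality $F\le P$ now gives
$$\bar h(t,r)\le kr+(b+q)t\qquad\forall t<0.$$
Comparing $\bar h$, from time $-1$, with the affine solution $kr-(b+q)-f(k)(t+1)$, we find $0=\bar h(0,0)\le-b-q-f(k)$. This proves the claim.
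\end{proof}

\section{Construction of the effective flux}\label{sec:flux}

We build the equilibria and the flux as is done in dimension one in \cite{BGRS1,BGRS2}. Let $\cR$ be the set of $k\in[0,1]$ for which some law in $\cI_1$ satisfies $\rho(\eta)=k$ a.s. It contains $0$ and $1$. We write $\bar\jmath(\eta)=\limsup_\ell[j(\eta)]_\ell(0)$.

\begin{Proposition}\label{pro:eq}
For each $k\in\cR$ this law is unique; call it $\mu_k$. The set $\cR$ is closed, and $f(k):=\int j_0\,d\mu_k$ is Lipschitz on $\cR$. Under any law in $\cI_1$, a.s.\ $\rho(\eta)\in\cR$ and $[j(\eta)]_\ell(0)\to f(\rho(\eta))$.
\end{Proposition}

\begin{proof}
Countably many elements of $\cI_1$ can always be coupled in a jointly invariant way: start the copies independently given $\omega$, and take a limit point of the time averages of their joint law. By Lemma \ref{lem:order}, the copies are then ordered as their densities. This gives uniqueness. It also gives a coupling of $\mu_k$ and $\mu_{k'}$ in which each site carries a discrepancy with probability $|k-k'|$. So $f$ is Lipschitz.

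If $k_n\in\cR$ tends to $k$, the same coupling shows that $\mu_{k_n}$ converges to some $\mu\in\cI_1$, with
$$\int\big|[\eta]_\ell(0)-k\big|\,d\mu\le\int\big|[\eta]_\ell(0)-k_n\big|\,d\mu_{k_n}+2|k-k_n|.$$
Letting $\ell\to\infty$ and then $n\to\infty$ gives $k\in\cR$.

Next we check that $\bar\jmath=f(k)$ $\mu_k$-a.s. Let $\eta_0,\xi_0$ have law $\mu_k$ and be independent given $\omega$. Modifying finitely many clocks modifies $\eta_t$ at finitely many sites. So, by Kolmogorov's zero--one law, $\bar\jmath(\eta_t)$ is a.s.\ a function of $(\omega,\eta_0)$, and likewise for $\xi$. By $(H_1)$, the conditional mean of $\bar\jmath(\xi_t)$ given $\omega$ is $f(k)$. Jensen's inequality then gives, for the annealed expectation,
$$\int|\bar\jmath-f(k)|\,d\mu_k\le\E|\bar\jmath(\eta_t)-\bar\jmath(\xi_t)|\le C\,\E|\eta_t(0)-\xi_t(0)|.$$
The time average of the right-hand side tends to $0$ by Lemma \ref{lem:order}.

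Finally, let $\mu\in\cI_1$. The density is shift-invariant. It is also conserved, since $\E|[\eta_t]_\ell(0)-[\eta_0]_\ell(0)|\le Ct/\ell$. Conditioning $\mu$ on an event $\{\rho\in E\}$ thus preserves both invariances, and it preserves the marginal $\mathbf P$ by ergodicity. Hence almost every conditional law $\mu(\cdot\,|\,\rho=k)$ belongs to $\cI_1$, and so equals $\mu_k$.
\end{proof}

We extend $f$ to $[0,1]$ by linear interpolation on each \emph{gap}, that is, on each component of $[0,1]\setminus\cR$. We do not need to know whether gaps exist.

Let $D$ consist of the rational points of $\cR$ and the endpoints of the gaps. We couple the laws $\mu_k$, $k\in D$, as above and disintegrate with respect to $\omega$. For $\omega$ in a shift-invariant set $\Omega_0$ of full measure, this gives stationary processes $\xi^k_t$, $k\in D$, whose one-time laws $\mu_k^\omega$ are covariant under the shifts. The family $\mathcal F$ in \eqref{eq:typ} consists of the functions $\omega\mapsto\int G(\omega,\xi)\,\mu^\omega_k(d\xi)$, where $k\in D$ and $G$ runs over a countable dense set of continuous functions.

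\begin{Proposition}[Local equilibrium]\label{pro:loc}
Let $(\omega_N)$ be typical. Let $\eta$ be the process in the environment $\omega_N$ with any initial law, coupled with the $\xi^k$. For $k\in D$ and $M\geq1$, the expectation of
$$\big|[\eta_t\vee\xi_t^k]_\ell-[\eta_t]_\ell\vee k\big|+\big|[j(\eta_t\vee\xi_t^k)]_\ell-f([\eta_t]_\ell\vee k)\big|+{\rm dist}([\eta_t]_\ell,\cR),$$
averaged over $x\in B_{N,M}$ and $t\in[0,MN]$, tends to $0$ as $N\to\infty$ and then $\ell\to\infty$.
\end{Proposition}

\begin{proof}
Consider the law of $\tau_x(\omega_N,\eta_t,\xi^k_t)$, with $(x,t)$ uniformly distributed. Any limit point $\mu$ is invariant under the shifts and the dynamics. By \eqref{eq:typ}, its $(\omega,\xi)$-marginal is $\mu_k$. So $\mu\in\cI_2$, and the set of limit points is compact. By Lemma \ref{lem:order}, $\eta\vee\xi$ equals $\eta$ if $\rho(\eta)\ge k$, and $\xi$ otherwise. By Proposition \ref{pro:eq}, the displayed quantity tends to $0$ $\mu$-a.s.\ as $\ell\to\infty$.

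It remains to make this uniform in $\mu$. After conditioning on $\rho(\eta)$, it suffices that
$$\int\Big(\big|[\eta]_\ell(0)-\lambda\big|+\big|[j(\eta)]_\ell(0)-f(\lambda)\big|\Big)d\mu_\lambda\longrightarrow0$$
uniformly in $\lambda\in\cR$. This holds because these functions of $\lambda$ converge pointwise and are Lipschitz uniformly in $\ell$, by the coupling in Proposition \ref{pro:eq}.
\end{proof}

\section{Proof of convergence}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $(\omega_N)$ be typical and set $V_N=N^{(d+1)/2}$. We identify a field on $\Z^d$ at time $Nt$ with a function of $(t,r,w)$ through $x=(\lfloor Nr\rfloor,\lfloor\sqrt Nw\rfloor)$. This function is constant on cells of volume $1/V_N$. For $\ell=\ell_N$ and $k\in D$, let
$$K_N=[\eta]_\ell,\qquad U^k_N=[\eta\vee\xi^k]_\ell,\qquad J^k_N=[j(\eta\vee\xi^k)]_\ell.$$
If $k$ is a rational point of a gap, we define $U^k_N$ and $J^k_N$ by linear interpolation between the endpoints. For $\lambda\in\cR$, the functions $\lambda\vee k$ and $f(\lambda\vee k)$ are affine in $k$ on each gap. So, by Proposition \ref{pro:loc}, we can choose $\ell_N\to\infty$ so slowly that $\ell_N\le N^{1/4}$ and that \eqref{eq:app2} holds in mean for every rational $k$.

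Let $\partial^\pm$ be the forward and backward difference quotients in $r$, with step $1/N$, and let $\Delta_N=N\Delta_y$. By \eqref{eq:join},
\begin{equation}\label{eq:disc}
NLU^k_N=\gamma\Delta_NU^k_N-\partial^-J^k_N-m^k_N,\qquad m^k_N\ge0,\quad m^0_N=0.
\end{equation}
For a test function $\psi$, the process $\int\psi U^k_N(t)$ has jumps of size $O(1/V_N)$, at total rate $O(NV_N)$. Its martingale part therefore has variance $O(N/V_N)$ on bounded time intervals, which tends to $0$ since $d\ge2$.

Young measures with values in $[0,1]$ form a compact metrizable space. We pass to a subsequence and use Skorokhod's representation. We may then assume that, almost surely, $K_N$ generates a random Young measure $\nu$, \eqref{eq:app2} holds, and the martingales tend to $0$ locally uniformly for a countable dense set of $\psi$. By \eqref{eq:disc}, a.s.
\begin{equation}\label{eq:mv}
\cH\langle\nu,\lambda\vee k\rangle+\partial_r\langle\nu,f(\lambda\vee k)\rangle\le0\qquad\forall k\in[0,1],
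\end{equation}
with equality for $k=0$. We need the microscopic counterpart of Steps 1 and 2 of Lemma \ref{lem:comp}.

\begin{Lemma}\label{lem:micro}
Almost surely, for a.e.\ $(t,X)$, $f$ is affine on the convex hull of the support of $\nu_{t,X}$.
\end{Lemma}

Let us admit this for a moment. Step 3 of Lemma \ref{lem:comp} uses only this property and \eqref{eq:mv}. So $u=\langle\nu,\lambda\rangle$ a.s.\ satisfies \eqref{eq:ent} and \eqref{eq:close}, and hence the equation in \eqref{eq:macro}.

For smooth $\psi$, we have $\int\psi\,d\pi^N_t=\int\psi U^0_N(t)+o(1)$. By \eqref{eq:disc}, this is a uniformly Lipschitz function of $t$ plus a vanishing martingale. So it converges locally uniformly to $\int\psi u(t)$, where $u$ is weakly continuous and $u(0)=u_0$. Thus $u$ is an entropy solution. By Proposition \ref{pro:uniq} it is deterministic and does not depend on the subsequence. This proves the convergence.

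For Bernoulli initial data of density $\rho$, we have $u\equiv\rho$. So $J^0_N\rightharpoonup f(\rho)$ in probability, by \eqref{eq:close}. Integrating over $\omega$ and using stationarity gives the last assertion of the theorem.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:micro}]
We define $A,B,\mathfrak e,\mathfrak e'$ as in Lemma \ref{lem:comp}, with $\varphi$ sampled on the cells. By \eqref{eq:disc} and the discrete Leibniz rule, \eqref{eq:A} holds with $NL$, $\Delta_N$ and $\partial^-$ in place of $\partial_t$, $\Delta_w$ and $\partial_r$, and with a discrete divergence. We take
$$\cG=2\gamma\Delta_N+(s-s')\partial^{\pm},$$
where the sign is that of $s-s'$. This operator generates a random walk which is monotone in $r$. Its symbol is $-\Lambda_N$, where
$$\Lambda_N(\zeta)=|s-s'|N\big(1-e^{\pm i\zeta_1/N}\big)+2\gamma N\sum_{l=2}^d\big|1-e^{i\zeta_l/\sqrt N}\big|^2.$$
The first term has nonnegative real part, so $|\Lambda_N|$ dominates the modulus of each term. Hence \eqref{eq:Gamma} holds for the difference quotients.

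We apply Dynkin's formula to $(A(t'),\Gamma_{t+\tau-t'}B(t'))$. Compared with Step 1 of Lemma \ref{lem:comp}, there are two new terms.

First, the transport terms produce $s\partial^+-s'\partial^-$, which differs from $(s-s')\partial^\pm$ by a bounded multiple of $\partial^+-\partial^-$. We have $(\partial^+-\partial^-)B=\partial^-(N^{-1}\partial^+B)$, and $N^{-1}\partial^+B=O(1/\ell)$ because of the block averages. By \eqref{eq:Gamma}, this contributes $O(1/\ell)$.

Second, a ring which changes $A$ by $\delta A$ and $B$ by $\delta B$ contributes $(\delta A,\Gamma_\sigma\delta B)$. These increments are $O(\ell^{-d})$ and are supported in a cube of $O(\ell^d)$ cells. In particular $\|\delta A\|_{L^1}\le C/V_N$. The walk spends a mean time at most $1/(N|s-s'|)$ in each column, so $\|\Gamma_\sigma\delta B\|_\infty\le C\ell^{1-d}/N$. The relevant clocks have total rate $O(NV_N)$. The contribution is thus $O(\ell^{1-d})$.

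Consequently \eqref{eq:inter} holds in expectation, up to an error $O(1/\ell_N)$. We now follow Step 2. For $\psi\ge0$, the map $t\mapsto\int\psi U^k_N(t)-C_\psi t$ is nonincreasing up to a vanishing error. So, for a.e.\ $t$, a.s.\ $U^k_N(t)\rightharpoonup\langle\nu_t,\lambda\vee k\rangle$. The symbol of $\Gamma_\tau$ converges locally uniformly to the continuous one. It is bounded by $C/(|\zeta_1|+\sum_{l\ge2}\zeta_l^2)$ on the dual cell $[-\pi N,\pi N]\times[-\pi\sqrt N,\pi\sqrt N]^{d-1}$. So the left-hand side of \eqref{eq:inter} converges as before.

The term containing $m$ is estimated by taking expectations in \eqref{eq:disc}, with $\E\Psi^k$ in place of $\Psi^k$. We obtain \eqref{eq:prod} with an expectation on the left and with $\varpi_t=\E\int\varphi^2\nu_{t,X}\,dX$. Shrinking $I$ and $I'$ and applying Fubini's theorem finishes the proof.
\end{proof}

\section{Positivity of the effective flux}

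We start from a jam and show that it dissolves at a linear rate. The lane changes spoil the maximum principle for the cumulative current, so we first subtract their noise.

\begin{proof}[Proof of Theorem \ref{th:pos}]
Let $k\in\cR\cap(0,1)$. Then $f(k)\ge c_0\,\mu_k(\eta(0)=1,\eta(e)=0)$. If this were $0$, then $\eta$ would a.s.\ be constant on each lane, by shift invariance. A lane change between a full lane and an empty one destroys this property. So $\eta$ would be constant on $\Z^d$, which contradicts $0<k<1$. Hence $f(k)>0$, and it suffices to show that $f\not\equiv0$.

Fix $\omega$ and let $\eta_0(z,y)=\1_{z\le0}$. Let $Q_t(z,y)$ be the number of jumps from $(z,y)$ to $(z+1,y)$ up to time $t$. Let $\mathcal M_t(z,y)$ be the martingale part of the changes of $\eta_t(z,y)$ due to lane changes. In this section $p_t$ is the heat kernel of $\gamma\Delta_y$, and $*$ is convolution in $y$. Set
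$$g_t(z,\cdot)=\frac{|z|}2+\int_0^tp_{t-s}*dQ_s(z,\cdot),\qquad W_t(z,\cdot)=\int_0^tp_{t-s}*d\mathcal M_s(z,\cdot).$$
Duhamel's formula gives
\begin{equation}\label{eq:duh}
g_t(z,y)-g_t(z-1,y)=\tfrac12-\eta_t(z,y)+W_t(z,y).
\end{equation}
For an integer $b\ge32$, let $\chi(i)=(4b-|i|)_+/(16b^2)$ and $G_m(z,y)=\sum_i\chi(i)g_m(z+i,y)$, for $m\in\mathbb N$. Let $W^*_m(z,y)$ be the largest modulus of an average of $W_m(\cdot,y)$ over $b$ consecutive sites of $[z-5b,z+5b]$. We call $(z,y)$ \emph{active} at time $m$ if $\eta_m(z+i,y)=1$ and $\eta_m(z+i+1,y)=0$ for some $|i|<4b$. Let $I_m(z,y)$ be the indicator that $Q(z+i,y)$ increases during $(m,m+1]$ for some $|i|<4b$.

\emph{Step 1: two inequalities.} With $\delta=e^{-2\gamma(d-1)}/(16b^2)$, the definition of $g$ gives
\begin{equation}\label{eq:time}
G_{m+1}(z,\cdot)\ge p_1*G_m(z,\cdot)+\delta I_m(z,\cdot).
\end{equation}
We claim that, if $(z,y)$ is not active at time $m$ and $W^*_m(z,y)\le1/32$, then
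\begin{equation}\label{eq:side}
\min_\pm G_m(z\pm b,y)\le G_m(z,y)-1.
\end{equation}
Let $\hat g$ have increments $\frac12-\eta_m(\cdot,y)$. Inactivity means that $\hat g(z+i)=C-|i-i_0|/2$ for $|i|\le4b$, for some $i_0$. Suppose $i_0\le0$; the other case is symmetric. For $|i|<4b$ we then have
$$\hat g(z+i+b)-\hat g(z+i)\le\tfrac12(|i|-|i+b|)+b\,\1_{i>3b}.$$
Since $\chi$ is even, the $\chi$-average of the right-hand side is
$$-\frac12\sum_i\chi(i)(b-|i|)_++b\sum_{i>3b}\chi(i)\le-\frac{3b}{32}+\frac b{32}.$$
By \eqref{eq:duh}, replacing $\hat g$ by $g_m$ adds at most $b/32$. This proves \eqref{eq:side}.

\emph{Step 2: a backward path.} Let $Y_n=0,Y_{n-1},\dots,Y_0$ be a random walk with step law $p_1$, independent of the process. Set $z_{n-1}=0$. For $m=n-1,\dots,0$, if $(z_m,Y_m)$ is not active at time $m$ and $W^*_m(z_m,Y_m)\le1/32$, we \emph{move} to a point $z_{m-1}=z_m\pm b$ achieving \eqref{eq:side}. Otherwise we set $z_{m-1}=z_m$. As $z_m$ depends on the walk only through $Y_{m+1},\dots,Y_n$, and as $G_0\ge0$, \eqref{eq:time} and \eqref{eq:side} give
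\begin{equation}\label{eq:path}
\E G_n(0,0)\ge\E\Big[\#\{\text{moves}\}+\delta\sum_{m<n}I_m(z_m,Y_{m+1})\Big].
\end{equation}
The noise is small along all such paths, by the following lemma, which is proved below.

\begin{Lemma}\label{lem:noise}
For any deterministic $(Y_m)$,
$$\E\max\sum_{m=0}^{n-1}W^*_m(z_m,Y_m)\le C(d,\gamma)\,n\,b^{-1/2}\log b,$$
where the maximum is over the integer sequences with $z_{n-1}=0$ and $|z_m-z_{m-1}|\le b$.
\end{Lemma}

Let $c_1=p_1(0)$. We fix $b$ so large that, for large $n$, the following two events both hold with probability at least $1/2$: $W^*_m(z_m,Y_m)>1/32$ for at most $c_1n/4$ indices, and $Y_m=Y_{m+1}$ for at least $3c_1n/4$ indices. Let $\ep\le c_1/4$. On these events, either there are more than $\ep n$ moves, or there are at least $c_1n/4$ indices such that $Y_m=Y_{m+1}$ and $(z_m,Y_m)$ is active at time $m$.

If $(z,y)$ is active at time $m$, then $I_m(z,y)=1$ with conditional probability at least $c_2=c_2(d,\gamma,c_0)>0$. Fix deterministic sequences $(Y_m)$ and $(z_m)$. By Azuma's inequality, the probability that there are at least $c_1n/4$ such indices while $\sum_mI_m(z_m,Y_{m+1})<c_1c_2n/8$ is at most $e^{-c_3n}$. For $\ep$ small, there are at most $e^{c_3n/2}$ sequences $(z_m)$ with at most $\ep n$ moves. A union bound and \eqref{eq:path} thus give $\E G_n(0,0)\ge cn$ for large $n$, uniformly in $\omega$, with $c>0$.

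\emph{Step 3: conclusion.} Let $q_n(z)=\int\E Q_n(z,0)\,d\mathbf P$. By stationarity in $y$, the annealed mean of $g_n(z,0)$ is $q_n(z)+|z|/2$. By \eqref{eq:duh}, $q_n$ is $1$-Lipschitz. So $q_n(z)\ge cn/4$ for $|z|\le cn/2$ and large $n$. But $q_n(z)$ is the annealed mean of $\int_0^nj_{(z,y)}(\eta_t)\,dt$, for any $y$. If $f\equiv0$, Proposition \ref{pro:loc} with $k=0$ shows that the average of $q_n$ over $|z|\le cn/2$ is $o(n)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:noise}]
Write $W_m=\sum_TW_m^T$, where $T$ runs over the powers of $2$ in $[1,n]$ and $W^T_m$ is the part of the integral with $T-1\le m-s<2T-1$. Let $\sigma_T=b^{-1/2}T^{-1/4}$. An average $Z$ of $W^T_m(\cdot,y)$ over $b$ consecutive sites is the increment of a martingale with jumps at most $Cb^{-1}T^{-1/2}\le C\sigma_T$. Distinct columns use distinct lane-changing clocks, so its predictable variance is at most
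$$\frac Cb\int_{T-1}^\infty\sum_y|\nabla p_s(y)|^2ds\le\frac Cb\sum_yp_{T-1}(y)^2\le C\sigma_T^2.$$
Therefore the conditional mean of $e^{|Z|/\sigma_T}$, given the process up to time $m-2T$, is at most $C$.

Cut $\{0,\dots,n-1\}$ into $n_T\le2n/T$ slots $[aT,(a+1)T)$. To a sequence $(z_m)$ we associate the integers $\lfloor z_{aT}/(bT)\rfloor$, for which there are at most $3^{n_T}$ possibilities. Once they are fixed, the contribution of $W^T$ in slot $a$ is at most $TZ_a$, where $Z_a$ is the maximum of at most $CbT^2$ variables $|Z|$ as above. The variable $Z_a$ is determined at time $(a+1)T$. The conditional mean of $e^{Z_a/\sigma_T}$, given the process up to time $(a-2)T$, is at most $CbT^2$. H\"older's inequality over the classes of $a$ modulo $3$ gives
$$\E\exp\Big(\frac1{3\sigma_T}\sum_aZ_a\Big)\le(CbT^2)^{n_T/3}.$$
By Jensen's inequality, the expected maximum of $T\sum_aZ_a$ over the $3^{n_T}$ possibilities is at most $Cn\sigma_T\log(bT)$. Summing over $T$ proves the lemma.
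\end{proof}

\end{document}
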